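# Uniqueness in the one-dimensional fractional Kac problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral asymptotics for the fractional Laplacian recover local characteristics of a set, such as its volume and perimeter. This paper addresses the question whether the eigenvalues determine the set itself. We prove that, for every order $\alpha\in(0,2)$, the Dirichlet spectrum determines a finite union of intervals with disjoint closures, up to translation and reflection. No symmetry or genericity is assumed, and any set of eigenvalues of density zero may be discarded.

## 1. Introduction

Kac's question [11], whether the shape of a drum can be recovered from its frequencies, is a basic problem of spectral geometry. For the Laplacian the answer is negative, even for connected planar domains [9]. For disconnected sets it is negative for a simpler reason: the components vibrate independently, so their positions cannot be heard. The fractional Laplacian couples all parts of a set, and Kac's question becomes nontrivial already on the line.

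The published results in the fractional setting mostly concern local quantities. Weyl's law gives the volume [3], and the second terms of the heat trace and of the eigenvalue sums give the perimeter [1], [8]. Balls are recognised by the equality case of the Faber–Krahn inequality [5]. On the line, the related asymptotics of the heat content is studied in [10]. For a single interval the individual eigenvalues have been approximated with increasing precision in [12], [14] and [19]. None of these results determines the relative position of several components.

The objective of this paper is to solve this problem for all bounded Lipschitz open subsets of the line, that is, for the sets
$$
\Omega=(x_1,x_2)\cup(x_3,x_4)\cup\dots\cup(x_{n-1},x_n),\qquad x_1<x_2<\dots<x_n, \tag{1.1}
$$
with $n$ even. We consider the eigenproblem
$$
\begin{aligned}
(-\Delta)^{\alpha/2}u&=\lambda u &&\text{in }\Omega,\\
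u&=0&&\text{in }\mathbb R\setminus\Omega,
\end{aligned}\tag{P}
$$
where $\alpha\in(0,2)$, $u\in H^{\alpha/2}(\mathbb R)$ and
$$
(-\Delta)^{\alpha/2}u(x)=c_\alpha\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{u(x)-u(y)}{|x-y|^{1+\alpha}}\,dy,\qquad c_\alpha=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}2 .
$$

The spectrum of (P) consists of eigenvalues $0<\lambda_1\le\lambda_2\le\dots$, listed with multiplicity. We will use two known facts. The first is Weyl's law [3],
$$
\lambda_j^{1/\alpha}\sim \pi j/|\Omega|,\qquad j\to\infty. \tag{1.2}
$$
The second is that each eigenfunction satisfies
$$
|u(x)|\le C\operatorname{dist}(x,\mathbb R\setminus\Omega)^{\alpha/2}. \tag{1.3}
$$
Indeed, eigenfunctions are bounded because the stable transition density is bounded, and (1.3) holds for solutions of the Dirichlet problem with bounded right hand side [16].

## 2. Main result

Two subsets of the line are called congruent if they differ by a translation, possibly combined with a reflection.

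**Theorem 2.1.** *Let $\alpha\in(0,2)$, and let $\Omega$ and $\Omega'$ be sets of the form (1.1), with possibly different numbers of components.*

*(a) If $\lambda_j(\Omega)=\lambda_j(\Omega')$ for all $j$, or for all $j$ outside a set of density zero, then $\Omega$ and $\Omega'$ are congruent.*

*(b) More generally, let $N(\rho)$ be the number of common eigenvalues of the two sets in $[0,\rho^\alpha]$, each counted with the smaller of its two multiplicities. Let $\ell_*$ be the length of the shortest component of either set. If*
$$
\liminf_{\rho\to\infty}\frac{\pi N(\rho)}{\rho}>\max\big(|\Omega|,|\Omega'|\big)-\frac{\ell_*}2, \tag{2.1}
$$
*then $\Omega$ and $\Omega'$ are congruent.*

Let us comment on this statement.

a) By (1.2), part (a) follows from part (b), and the order $\alpha$ need not be known in advance. In probabilistic terms, the trace of the semigroup of a symmetric stable process, killed on leaving $\Omega$, determines both the index of the process and the set.

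b) The theorem fails at $\alpha=2$, where the spectrum carries only the lengths of the components. Accordingly, the invariants constructed below appear with the factor $c_\alpha$, which vanishes at $\alpha=2$.

c) Pairwise distances are not enough to identify a set. For example, the configurations $\{0,1,4,10,12,17\}$ and $\{0,1,8,11,13,17\}$ have the same distances [2]. Equal short intervals centred at these points form two noncongruent sets with the same volume, perimeter and autocorrelation function. The theorem shows that their spectra differ in a positive proportion of the eigenvalues.

## 3. Proof of Theorem 2.1

The first step converts (P) into a Hilbert boundary value problem by means of the Laplace transform. For a single interval this technique is due to Ukai [18]. It was developed for fractional operators by Chigansky and Kleptsyna [6], [7]. We need a vector version of it, with one component for each endpoint.

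The determinants in Section 3.6 are finite dimensional analogues of the tau functions in [17]. The group in Section 3.7 is modelled on the one generated by Stokes automorphisms and the exponential torus in the theory of irregular singular points [15]. No results of these two theories are needed.

### 3.1. Conventions and notations

We translate $\Omega$ so that $x_1=0$ and put
$$
L=x_n,\quad \mu=|\Omega|,\quad \sigma_k=(-1)^k,\quad \sigma=\operatorname{diag}(\sigma_k),\quad E=\operatorname{diag}(x_k).
$$
Objects associated with $\Omega'$ carry a prime. The standard basis of $\mathbb C^n$ is $(e_k)$. For an $n\times n$ matrix function $M(z)$ define
$$
M_\rho(z)=e^{\rho zE}M(z)e^{-\rho zE},\qquad M^{[t]}=e^{tE}Me^{-tE},\qquad M^\sharp(z)=\sigma\big(M(-z)^\top\big)^{-1}\sigma .
$$
All three operations preserve products, and $(M_\rho)^\sharp=(M^\sharp)_\rho$. For a projection $P$ and a scalar $q$ we write $q^P=I-P+qP$ and $q^{-P}=(1/q)^P$.

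Let $F$ be holomorphic in $\operatorname{Re}\rho\ge\rho_0>0$, with $|F(\rho)|\le C|\rho|^Ce^{b|\operatorname{Im}\rho|}$. Carleman's formula, see [4], implies that $F\equiv0$ in each of the following cases.

**(C1)** The number of real zeros of $F$ in $[\rho_0,\rho]$, divided by $\rho$, has lower limit greater than $b/\pi$.

**(C2)** $b=0$, and $F$ decays exponentially along one half of the boundary line.

### 3.2. A short outline

We construct a determinant $\tau_1(J)$ which vanishes at the large frequencies $\rho=\lambda_j^{1/\alpha}$. Here $J$ is the jump matrix of the Hilbert problem. By (C1), condition (2.1) forces the two sets to have the same determinant.

This determinant belongs to a family $\tau_1(M)$, indexed by a group of triangular matrix functions. Rotating the contour across a pole of $J$ replaces $M$ by $JM$, and (C2) shows that equality of determinants survives this operation. The equality therefore spreads over a subgroup. Differentiating along commutators in this subgroup produces explicit invariants, from which the set is recovered by an elementary argument.

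### 3.3. The Laplace transform

Let $\Lambda(z)=(-z^2)^{\alpha/2}-1$ for $z\in\mathbb C\setminus\mathbb R$. This function is even, and its only zeros are the simple zeros $\pm i$. In the upper and lower half-planes it coincides, respectively, with
$$
\Lambda^\pm(z)=e^{\mp i\pi\alpha/2}z^\alpha-1,\qquad |\arg z|<\pi .
$$
We put $q=\Lambda^+/\Lambda^-$.

Let $P$ be the projection in $\mathbb C^n$ which preserves the sums $\sum_{l>k}f_l$ with odd $k$ and annihilates those with even $k$. It is upper triangular, with
$$
P_{kk}=(1+\sigma_k)/2,\qquad P_{kl}=\sigma_k\quad (k<l).
$$
The projection which acts in the same way on the sums $\sum_{l\le k}f_l$ is $\widetilde P=I-\sigma P^\top\sigma$.

**Lemma 3.1.** *To each solution $u$ of (P) with $\lambda=\rho^\alpha$ there corresponds, linearly and injectively, a $\mathbb C^n$-valued function $f$, holomorphic in $\mathbb C\setminus(\mathbb R\cup\{\pm i\})$, with the following properties.*

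*a) $e^{\rho zE}f(z)=O(|z|^{-\alpha})$ as $z\to\infty$.*

*b) $f$ has continuous limits $f^\pm$ on $\mathbb R$ from above and from below, and*
$$
f^-(\xi)=q(\xi)^Pf^+(\xi),\qquad f^+(-\xi)=q(\xi)^{\widetilde P}f^-(-\xi),\qquad \xi\ge0 .
$$

*c) The poles at $\pm i$ are at most simple, and $(I-P)f$ and $(I-\widetilde P)f$ have no poles.*

*Proof.* The function $U(x)=u(x/\rho)$ solves (P) on $\rho\Omega$ with $\lambda=1$. Let $U_j$ be its restriction to the $j$-th component, extended by zero.

We first check that $(-\Delta)^{\alpha/2}U_j\in L^1(\mathbb R)$. Inside the component this distribution is a bounded function, by the equation. Outside its closure it is $O(\operatorname{dist}^{-\alpha/2})$ near the endpoints, by (1.3), and $O(|x|^{-1-\alpha})$ at infinity. If $a$ is an endpoint and $\chi\in C_c^\infty$, its pairing with $\chi((x-a)/\varepsilon)$ is bounded, again by (1.3), by
$$
C\varepsilon^{1-\alpha/2}\int_{\mathbb R}|y|^{\alpha/2}(1+|y|)^{-1-\alpha}dy\xrightarrow[\varepsilon\to0]{}0 .
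$$
Hence it has no part supported at the endpoints.

Consequently $V=(-\Delta)^{\alpha/2}U-U$ is integrable and vanishes on $\rho\Omega$. Write $\widehat U(z)=\int e^{-zx}U(x)dx$. On the imaginary axis we have $\widehat V=\Lambda\widehat U$ and $\widehat U_j(z)=O(|z|^{-\alpha})$. With $x_0=-\infty$, define for even $k$ the entire functions
$$
S_k(z)=\int_{\rho x_k}^\infty e^{-zx}U\,dx,\qquad T_k=\widehat U-S_k,
$$
and for odd $k$ put
$$
S_k(z)=\frac1{\Lambda(z)}\int_{\rho x_k}^\infty e^{-zx}V\,dx\quad(\operatorname{Re}z\ge0),\qquad
T_k(z)=\frac1{\Lambda(z)}\int_{-\infty}^{\rho x_k}e^{-zx}V\,dx\quad(\operatorname{Re}z\le0).
$$
The identity $S_k+T_k=\widehat U$ holds on the imaginary axis. Since $\widehat U$ is entire, it extends both functions meromorphically to $\mathbb C\setminus\mathbb R$, with at most simple poles at $\pm i$. Let
$$
f_k=S_{k-1}-S_k=T_k-T_{k-1},\qquad k=1,\dots,n .
$$
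Then $S_k=\sum_{l>k}f_l$ and $T_k=\sum_{l\le k}f_l$, which gives c). The map $u\mapsto f$ is injective because $\sum_kf_k=\widehat U$.

For even $k$ the functions $S_k$ and $T_k$ have no jumps. For odd $k$, $\Lambda S_k$ has no jump on $\mathbb R_+$ and $\Lambda T_k$ has none on $\mathbb R_-$. This gives b).

Finally, for $|z|\ge2$,
$$
|e^{\rho x_{k+1}z}S_k(z)|\le C|z|^{-\alpha}\quad(\operatorname{Re}z\ge0,\ k<n),\qquad
|e^{\rho x_kz}T_k(z)|\le C|z|^{-\alpha}\quad(\operatorname{Re}z\le0,\ k>0).
$$
For odd $k$ this follows from $V\in L^1$. For even $k$ it follows from the bound on the imaginary axis and the Phragmén–Lindelöf principle. Since $S_n=T_0=0$, we obtain a). $\square$

### 3.4. Removal of the diagonal jumps

We use the Wiener–Hopf factor of the half-line problem, cf. [13],
$$
\varphi(z)=\exp\left(\frac z\pi\int_0^\infty\log\frac{\xi^2-1}{\xi^\alpha-1}\,\frac{d\xi}{z^2+\xi^2}\right),\qquad \operatorname{Re}z>0 .
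$$
This is the outer function with $|\varphi(i\xi)|^2=(\xi^2-1)/(|\xi|^\alpha-1)$. It is continuous up to the imaginary axis, with $\varphi(0)=1$ and $|\varphi(z)|\asymp(1+|z|)^{1-\alpha/2}$. The relation $\varphi(z)\varphi(-z)=-(1+z^2)/\Lambda(z)$ extends it holomorphically to $\mathbb C\setminus\mathbb R_-$, with the same bounds and the same limit at zero.

Define
$$
X(z)=\frac{\varphi(z)}{z-i},\qquad D(z)=\operatorname{diag}\big(X(z),X(-z),\dots,X(z),X(-z)\big).
$$
Then $X(z)X(-z)=1/\Lambda(z)$, and so
$$
D(-z)^{-1}=\Lambda(z)D(z). \tag{3.1}
$$
The limits $D^\pm$ of $D$ on $\mathbb R_+$ have the alternating entries $X$ and $1/(X\Lambda^\pm)$, and we continue them by these formulas. Put
$$
J=(D^-)^{-1}q^PD^+ .
$$
This matrix is upper triangular with unit diagonal, and
$$
J_{kl}=\sigma_k(q-1)D^+_{ll}/D^-_{kk},\qquad k<l .
$$

Fix $\delta\in(0,\pi/8)$ with $\alpha(\pi+3\delta)<2\pi$, and consider the sector $-\pi/2-3\delta\le\arg z\le\pi/3$. There $\Lambda^+$ has no zeros and $\Lambda^-$ vanishes only at $-i$. Thus $D^+$ is holomorphic and invertible in this sector, while $q$ and $J$ have a single, simple pole at $-i$. Moreover, $J$ is bounded at infinity. Since $D^\pm(0)=iI$,
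$$
J_{kl}(z)=2i\sin(\pi\alpha/2)\,\sigma_kz^\alpha(1+o(1)),\qquad z\to0,\quad k<l. \tag{3.2}
$$

**Lemma 3.2.** *For $f$ as in Lemma 3.1, the function $y=D^{-1}e^{\rho zE}f$ vanishes at infinity and satisfies*
$$
y^+=J_\rho^{-1}y^-\ \text{ on }\mathbb R_+,\qquad y^+=J^\sharp_\rho\,y^-\ \text{ on }\mathbb R_- .
$$
*The function $J_\rho^{-1}y$ is holomorphic at $-i$, and $(J_\rho^\sharp)^{-1}y$ is holomorphic at $i$.*

*Proof.* Lemma 3.1 gives $y=O(|z|^{-\alpha/2})$ and the jump on $\mathbb R_+$. By (3.1), the jump at $-\xi$, before conjugation by the exponential, is
$$
\Lambda^-D^-q^{\widetilde P}(\Lambda^+D^+)^{-1}=D^-\sigma q^{-P^\top}\sigma(D^+)^{-1}=J^\sharp(-\xi),
$$
where the functions in the first two expressions are evaluated at $\xi$. Up to holomorphic factors, the two functions in the last assertion are $q(z)^{-P}f(z)$ and $q(-z)^{-\widetilde P}f(z)$. They are holomorphic by Lemma 3.1 c), since $1/q(-i)=0$. $\square$

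### 3.5. Auxiliary Hilbert problem

We now let $\rho$ be complex and rotate the contour. For a large $\rho_0$ define
$$
\begin{aligned}
H_1&=\{|\rho|\ge\rho_0,\ |\arg\rho|\le\pi/2\},&\Theta_1&=[-\pi/4,\ \pi/4],\\
H_2&=\{|\rho|\ge\rho_0,\ \delta\le\arg\rho\le\pi+\delta\},\quad&\Theta_2&=[\pi/2+\delta/2,\ \pi/2+2\delta].
\end{aligned}
$$
Call an angle $\theta$ admissible for $\rho$ if $|\theta-\arg\rho|\le(\pi-\delta)/2$. Each $\rho\in H_\nu$ has an admissible angle in $\Theta_\nu$, $\nu=1,2$.

On the oriented line $\Gamma_\theta=e^{-i\theta}\mathbb R$ put
$$
w=J_\rho^{-1}-I\ \text{ on }e^{-i\theta}\mathbb R_+,\qquad w=J_\rho^\sharp-I\ \text{ on }e^{-i\theta}\mathbb R_- .
$$
A *$\theta$-solution* is a vector function $y$ which is meromorphic off $\Gamma_\theta$ with poles only at $\pm i$, vanishes at infinity, and has continuous left and right limits on $\Gamma_\theta$ satisfying $y^+=(I+w)y^-$.

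Let $\theta<\theta'$ be admissible angles in $\Theta_1\cup\Theta_2$. Multiply a $\theta$-solution by $J_\rho^{-1}$ in the sector $-\theta'<\arg z<-\theta$, and by $(J_\rho^\sharp)^{-1}$ in the opposite sector. This removes the jump on $\Gamma_\theta$ and creates the required jump on $\Gamma_{\theta'}$. Both factors tend to $I$ at zero and at infinity. We thus obtain a bijection between $\theta$-solutions and $\theta'$-solutions, which we call *rotation*. The two sectors contain $\mp i$ exactly when $\theta\in\Theta_1$ and $\theta'\in\Theta_2$.

**Lemma 3.3.** *Let $\rho_0$ be large enough, let $\rho\in H_\nu$, and let $\theta\in\Theta_\nu$ be admissible. Let $r$ be a rational vector function with poles only at $\pm i$ and $r(\infty)=0$.*

*a) There is a unique $\theta$-solution $y$ such that $y-r$ is holomorphic at $\pm i$. In fixed neighbourhoods of these points, $y-r$ is bounded and holomorphic in $\rho\in H_\nu$ and does not depend on $\theta$.*

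*b) For $\nu=1$ and real $\rho\to+\infty$, uniformly in these neighbourhoods,*
$$
y(z)-r(z)=\rho^{-1-\alpha}\big(z^{-1}Kr(0)+o(1)\big), \tag{3.3}
$$
*where $K_{kk}=0$ and $K_{kl}=c_\alpha\sigma_k|x_k-x_l|^{-1-\alpha}$ for $k\ne l$.*

*Proof.* Let
$$
\mathcal Ch(z)=\frac1{2\pi i}\int_{\Gamma_\theta}\frac{h(\zeta)}{\zeta-z}\,d\zeta .
$$
By Cauchy's formula, any solution has the form $y=r+\mathcal Ch$, where $h=y^+-y^-\in L^2$ satisfies
$$
h=w\,(r+\mathcal C^-h). \tag{3.4}
$$
By (3.2), admissibility and Cauchy's estimate for the derivative,
$$
|w(\zeta)|+|\zeta\,\partial_\zeta w(\zeta)|\le C|\zeta|^\alpha e^{-c|\rho\zeta|}.
$$

Fix $0<\beta<\min(\alpha,1)$. The operators $\mathcal C^\pm$ are bounded on $L^2$ and on $L^2\cap C^\beta$, where $C^\beta$ is the space of bounded Hölder functions. Multiplication by $w$ has norm $O(|\rho|^{\beta-\alpha})$ on both spaces. Hence (3.4) has a unique solution in $L^2$, and this solution belongs to $C^\beta$. It defines a $\theta$-solution, holomorphic in $\rho$, with
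$$
\|y^--r\|_\infty=O(|\rho|^{\beta-\alpha}),\qquad \|h\|_{L^1}=O(|\rho|^{-1-\alpha}).
$$
The lines $\Gamma_\theta$ stay away from $\pm i$, and rotation within $\Theta_\nu$ does not change $y$ near these points. This proves a).

For b) take $\theta=0$. The functions $\rho^{1+\alpha}w$ are bounded in $L^1$ and concentrate at the origin, so
$$
\mathcal Ch(z)=-\frac1{2\pi iz}\Big(\int_{\mathbb R}w\,d\xi\Big)r(0)+o(\rho^{-1-\alpha}).
$$
For $k<l$, (3.2) gives
$$
\int_{\mathbb R}w_{kl}\,d\xi\sim-2\pi i\,c_\alpha\sigma_k\big(\rho(x_l-x_k)\big)^{-1-\alpha}.
$$
The entries below the diagonal are found from $w(-\xi)=\sigma w(\xi)^\top\sigma$. $\square$

### 3.6. Characteristic determinants

Let $\mathcal L$ be the space of pairs of meromorphic $\mathbb C^n$-valued germs at $-i$ and $i$, whose $k$-th component has a pole of order at most $n-k$ at $-i$ and at most $k-1$ at $i$. Write $\mathcal L=\mathcal P\oplus\mathcal O$, where $\mathcal O$ consists of holomorphic germs and $\mathcal P$ is the finite dimensional space of principal parts. Let $\Pi$ be the projection onto $\mathcal P$. An element of $\mathcal P$ is also identified with the rational function obtained by adding its two principal parts.

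Let $\mathcal U$ be the group of germs at $-i$ of upper triangular matrices with unit diagonal, whose $(k,l)$ entry has a pole of order at most $l-k$. It contains $J$. It acts on $\mathcal L$, an element $M$ multiplying by $M$ at $-i$ and by $M^\sharp$ at $i$.

By Lemma 3.3, for $\rho\in H_\nu$ the solution with principal parts $r\in\mathcal P$ has germs $r+B_\nu r$, where $B_\nu=B_\nu(\rho):\mathcal P\to\mathcal O$ is linear. All Taylor coefficients of $B_\nu r$ are bounded and holomorphic in $H_\nu$. Define
$$
\tau_\nu(M)=\det\big(\Pi M_\rho^{-1}(I+B_\nu):\mathcal P\to\mathcal P\big),\qquad M\in\mathcal U,\quad\rho\in H_\nu .
$$

For $k<l$, the $(k,l)$ entry of $M_\rho^{-1}$ at $-i$ and the $(l,k)$ entry of $(M_\rho^\sharp)^{-1}$ at $i$ contain the factor $e^{i\rho(x_l-x_k)}$. After this factor is extracted, their Laurent coefficients are polynomials in $\rho$. Expanding the determinant and collecting the extracted factors gives a finite sum
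$$
\tau_\nu(M)=1+\sum_{\ell>0}e^{i\rho\ell}\,\tau_{\nu,\ell}(M). \tag{3.5}
$$
Here $\tau_{\nu,\ell}(M)$ is a polynomial in $\rho$ and in finitely many Taylor coefficients of $B_\nu$, and the polynomial is the same for both values of $\nu$. In particular, $\tau_{\nu,\ell}(M)$ has polynomial growth in $H_\nu$. By construction,
$$
\tau_{\nu,\ell}(M^{[t]})=e^{-t\ell}\tau_{\nu,\ell}(M). \tag{3.6}
$$

**Lemma 3.4.** *For $\rho\in H_1\cap H_2$ and $M\in\mathcal U$,*
$$
\tau_1(JM)=\tau_2(M)\,\tau_1(J), \tag{3.7}
$$
$$
\tau_{1,\ell}(M)-\tau_{2,\ell}(M)=O(e^{-c|\rho|})\quad\text{for some }c>0. \tag{3.8}
$$

*Proof.* Rotation from $\Theta_1$ to $\Theta_2$ acts on germs as $J_\rho^{-1}$. Therefore
$$
J_\rho^{-1}(I+B_1)=(I+B_2)A,\qquad A=\Pi J_\rho^{-1}(I+B_1).
$$
Applying $\Pi M_\rho^{-1}$ and taking determinants gives (3.7).

In $H_1\cap H_2$ we have $\operatorname{Im}\rho\ge|\rho|\sin\delta$. Thus every Laurent coefficient of $J_\rho^{-1}-I$ and of $(J_\rho^\sharp)^{-1}-I$ is exponentially small. By the displayed identity, so are $A-I$ and every Taylor coefficient of $B_1-B_2$. This gives (3.8). $\square$

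The next lemma connects these determinants with the spectrum.

**Lemma 3.5.**

*a) If $\rho>\rho_0$ and $\rho^\alpha$ is an eigenvalue of (P), then $\tau_1(J)$ has a zero at $\rho$ whose order is at least the multiplicity of the eigenvalue.*

*b) For $M=J$, all exponents $\ell$ in (3.5) lie in $[\ell_*,2\mu]$.*

*Proof.* a) The function $y$ of Lemma 3.2 is a $0$-solution, and its germs belong to $J_\rho\mathcal O\subset\mathcal L$. Hence its principal parts lie in the kernel of $\Pi J_\rho^{-1}(I+B_1)$. They determine $y$ by Lemma 3.3, and thus $u$. So the dimension of the kernel is at least the multiplicity, and the determinant of a holomorphic matrix vanishes at least to the order given by this dimension.

b) Consider
$$
D^+J(D^+)^{-1}=\operatorname{diag}(1,q^{-1},\dots,1,q^{-1})\,q^P .
$$
Above the diagonal, its entries equal $1-q$ in the odd rows and $1-q^{-1}$ in the even rows. Adding $q-1$ times row $2j$ to row $2j-1$ removes all the poles. Hence $J=J_1J_0$, where $J_0\in\mathcal U$ is holomorphic, and $J_1-I$ has entries only in the positions $(2j-1,2j)$, with simple poles.

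We have $\Pi (J_0)_\rho^{-1}=\Pi (J_0)_\rho^{-1}\Pi$, and this operator is unipotent on $\mathcal P$. Thus $\tau_1(J)=\tau_1(J_1)$.

Put $\ell_j=x_{2j}-x_{2j-1}$. On $\mathcal L$ we can write $(J_1)_\rho^{-1}=I+\sum_je^{i\rho\ell_j}Q_j$. Here $Q_j$ moves component $2j$ to position $2j-1$ at $-i$, and component $2j-1$ to position $2j$ at $i$, multiplying each by a function with a simple pole.

Let $\mathcal P_j$ be the span of $e_{2j-1}/(z+i)$ and $e_{2j}/(z-i)$, and let $\mathcal P_0=\bigoplus_{j\ge1}\mathcal P_j$. Then $\Pi Q_jB_1$ has range in $\mathcal P_j$, and all $Q_j$ vanish on $\mathcal P_0$. Consequently the operator which defines $\tau_1(J_1)$ preserves $\mathcal P_0$ and is unipotent on $\mathcal P/\mathcal P_0$. It follows that
$$
\tau_1(J)=\det\Big(I+\sum_je^{i\rho\ell_j}\,\Pi Q_jB_1:\mathcal P_0\to\mathcal P_0\Big).
$$
The $j$-th term occupies only two rows of this determinant. Since $\sum_j\ell_j=\mu$, the claim follows. $\square$

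### 3.7. Comparison of the two sets

From now on we assume (2.1) and use the same $\rho_0$ for both sets.

**Lemma 3.6.** *Let $\mathcal G$ be the subgroup of $\mathcal U\times\mathcal U'$ generated by the pairs $(J^{[t]},J'^{[t]})$, $t\in\mathbb R$. Then*
$$
\tau_{1,\ell}(M)=\tau'_{1,\ell}(M')\qquad\text{for all }(M,M')\in\mathcal G\text{ and all }\ell>0 .
$$

*Proof.* Let $\mu_*=\max(\mu,\mu')$. By Lemma 3.5 and (2.1), the function
$$
e^{-i\rho(\mu_*+\ell_*/2)}\big(\tau_1(J)-\tau_1'(J')\big)
$$
satisfies (C1) with $b=\mu_*-\ell_*/2$. Hence
$$
\tau_1(J)=\tau_1'(J'). \tag{3.9}
$$
This function is not identically zero, since it tends to $1$ at infinity in $H_1\cap H_2$.

Each $H_\nu$ contains a half-plane whose boundary has a half-line in $H_1\cap H_2$. So (C2) yields the following principle: a holomorphic function of polynomial growth in $H_\nu$ which is exponentially small in $H_1\cap H_2$ vanishes identically.

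We claim that, for $(M,M')\in\mathcal U\times\mathcal U'$, the following identities in $\rho$ are equivalent:

1. $\tau_1(M)=\tau_1'(M')$;
2. $\tau_{1,\ell}(M)=\tau_{1,\ell}'(M')$ for all $\ell$;
3. $\tau_{2,\ell}(M)=\tau_{2,\ell}'(M')$ for all $\ell$;
4. $\tau_2(M)=\tau_2'(M')$;
5. $\tau_1(JM)=\tau_1'(J'M')$.

Suppose that $\tau_\nu(M)=\tau'_\nu(M')$, and that $\ell$ is the smallest exponent at which the coefficients differ. By (3.5), their difference is exponentially small in $H_1\cap H_2$, so it vanishes by the principle. This contradiction proves $1\Leftrightarrow2$ and $3\Leftrightarrow4$. The principle and (3.8) give $2\Leftrightarrow3$. Finally, (3.7), (3.9) and analytic continuation give $4\Leftrightarrow5$.

Thus the set of pairs with property 2 is invariant under left multiplication by $(J,J')$ and by its inverse. By (3.6) it is also invariant under $(M,M')\mapsto(M^{[t]},M'^{[t]})$. Since $J^{[t]}M=(JM^{[-t]})^{[t]}$, it is invariant under left multiplication by all generators of $\mathcal G$ and their inverses. It contains the identity, and hence all of $\mathcal G$. $\square$

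### 3.8. Asymptotic analysis

Put $m(x)=|\Omega\cap(-\infty,x)|$ and $R=(I-P)EP$. We have
$$
Pe_l=\sum_{k<l,\ k\text{ odd}}(e_{k+1}-e_k).
$$
Hence, for even $k$, the components of $EPe_l$ with indices greater than $k$ add up to $(m(x_l)-m(x_k))_+$. The projection $I-P$ preserves these sums and annihilates those with odd $k$. Since $m$ is constant on the gaps, $R$ is strictly upper triangular, with
$$
R_{kl}=-\sigma_k\big(m(x_l)-m(x_k)\big),\qquad k<l. \tag{3.10}
$$
For $a>0$, let $R_a$ be the matrix obtained from $R$ by keeping only the entries with $x_l-x_k=a$. Then $R^{[t]}=\sum_ae^{-ta}R_a$.

**Lemma 3.7.** *We have $L=L'$ and $\mu=\mu'$. For all $a,b,c>0$, the upper right entries of $[R_a,R_b]$ and of $[R_a,[R_b,R_c]]$ are the same for $\Omega$ and $\Omega'$.*

*Proof.* As $\varepsilon\to0$,
$$
(J^{[t]})^{-1}J^{[t+\varepsilon]}=I+\varepsilon Z^{[t]}+O(\varepsilon^2),\qquad Z=J^{-1}EJ-E .
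$$
For $p=1,2,3$ let $Y$ denote, respectively,
$$
Z,\qquad [Z^{[t_1]},Z^{[t_2]}],\qquad [Z^{[t_1]},[Z^{[t_2]},Z^{[t_3]}]] .
$$
Taking group commutators of the above curves, we find in $\mathcal G$ a curve, analytic in $\varepsilon$, of the form
$$
\big(I+\varepsilon^pY+O(\varepsilon^{p+1}),\ I+\varepsilon^pY'+O(\varepsilon^{p+1})\big).
$$
Along this curve,
$$
\tau_1=1-\varepsilon^p\operatorname{tr}\big(\Pi Y_\rho(I+B_1)\big)+O(\varepsilon^{p+1}),
$$
where $Y$ acts at $i$ as $-\sigma Y(-z)^\top\sigma$. By Lemma 3.6, the contribution to this trace from the entries with $x_l-x_k=\ell$ is the same for both sets, for every $\ell$.

There is no contribution with $\ell>L$. For $\ell=L$ only the entry $F=Y_{1n}$ contributes. Since
$$
Z=(D^+)^{-1}\big(q^{-P}Eq^P-E\big)D^+
$$
and $q^{-P}Eq^P-qR$ is holomorphic at $-i$, we have
$$
F(z)=\frac{\gamma_p\,\kappa}{(z+i)^p}+O(|z+i|^{1-p}),\qquad
\gamma_p=\frac{(\operatorname{Res}_{-i}q)^p}{X(-i)^2\Lambda^+(-i)}\ne0 .
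$$
Here $\kappa$ is the upper right entry of the matrix obtained from $Y$ by replacing $Z$ with $R$. The constant $\gamma_p$ does not depend on the set.

Let $y$ be the solution with principal parts $r$. The contribution of $F$ is the trace of the map
$$
r\mapsto\Pi\big(F(z)e^{-\rho Lz}y_n(z)\,e_1,\ \ F(-z)e^{\rho Lz}y_1(z)\,e_n\big),
$$
where the two germs are taken at $-i$ and $i$. Split $y=r+(y-r)$. The term $r$ gives zero trace, because it maps the $n$-th component to the first and the first to the $n$-th.

By (3.3), the term $y-r$ gives two operators of rank one, up to an error $o(\rho^{p-2-\alpha})$ as $\rho\to+\infty$. The principal part of a germ $g$ at $\pm i$ takes the value $-\operatorname{Res}_{\pm i}(g(z)/z)$ at zero. Changing $z$ to $-z$ in the residue at $i$, we find that the trace equals
$$
\begin{aligned}
&(K_{1n}-K_{n1})\,\rho^{-1-\alpha}\operatorname*{Res}_{z=-i}\frac{F(z)e^{-\rho Lz}}{z^2}+o(\rho^{p-2-\alpha})\\
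&\qquad=\frac{2(-1)^{p-1}c_\alpha\gamma_p}{(p-1)!}\,e^{i\rho L}(\rho L)^{p-2-\alpha}\big(\kappa+o(1)\big).
\end{aligned}\tag{3.11}
$$

For $p=1$ we have $\kappa=R_{1n}=\mu>0$, so the contribution with $\ell=L$ is not zero. Hence $L\le L'$ and, by symmetry, $L=L'$. Now (3.11) gives $\kappa=\kappa'$ for $p=1,2,3$. The case $p=1$ gives $\mu=\mu'$. The remaining claims follow by comparing the coefficients of the exponentials in $t_1,t_2,t_3$. $\square$

### 3.9. Recovery of the set

Let $s(x)$ equal $1$ at the left endpoints of the components, $-1$ at the right endpoints, and $0$ elsewhere. The corresponding functions for the reflected set $\widetilde\Omega=L-\Omega$ are
$$
\tilde s(x)=-s(L-x),\qquad \tilde m(x)=\mu-m(L-x).
$$
By (3.10), for $0<x<L$,
$$
[R_x,R_{L-x}]_{1n}=s(x)m(x)\big(\mu-m(x)\big)+\tilde s(x)\tilde m(x)\big(\mu-\tilde m(x)\big). \tag{3.12}
$$
Similarly, for $0<a<x<L$, $b=x-a$ and $c=L-x$,
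$$
\begin{aligned}
[R_a,[R_b,R_c]]_{1n}={}&s(a)s(x)\,m(a)\big(m(x)-m(a)\big)\big(\mu-m(x)\big)\\
&+\tilde s(a)\tilde s(x)\,\tilde m(a)\big(\tilde m(x)-\tilde m(a)\big)\big(\mu-\tilde m(x)\big)\\
&-(R_aR_cR_b+R_bR_cR_a)_{1n}.
\end{aligned}\tag{3.13}
$$
The last line depends only on $\mu$ and on the values of $s,\tilde s,m,\tilde m$ at the points $a$ and $b$, both smaller than $x$.

Suppose that $\Omega$ and $\Omega'$ are not congruent. Let $x$ be the first point at which
$$
(s(x),\tilde s(x))\ne(s'(x),\tilde s'(x)).
$$
Reflection of $\Omega'$ preserves (2.1), so we may choose its orientation to make $x$ as large as possible. Clearly $0<x\le L/2$.

The two sets agree on $(0,x)$ and on $(L-x,L)$. Hence $m=m'$ and $\tilde m=\tilde m'$ on $[0,x]$. Both $m(x)$ and $\tilde m(x)$ are positive, and
$$
m(x)+\tilde m(x)<\mu, \tag{3.14}
$$
since otherwise neither set would meet $(x,L-x)$ and they would coincide.

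Put $\eta=s(x)-s'(x)$ and $\tilde\eta=\tilde s(x)-\tilde s'(x)$. Two sets which agree to the left of $x$ cannot have endpoints of opposite types at $x$. Thus $\eta,\tilde\eta\in\{0,\pm1\}$, and they are not both zero. By Lemma 3.7 and (3.12),
$$
\eta\,m(x)\big(\mu-m(x)\big)+\tilde\eta\,\tilde m(x)\big(\mu-\tilde m(x)\big)=0 .
$$
Together with (3.14), this implies
$$
\tilde\eta=-\eta\ne0,\qquad m(x)=\tilde m(x). \tag{3.15}
$$

Assume first that $s=\tilde s$ on $[0,x)$. Then $\Omega$, $\Omega'$ and their reflections all agree on $(0,x)$. The four numbers $s(x),\tilde s(x),s'(x),\tilde s'(x)$ therefore lie all in $\{0,1\}$ or all in $\{0,-1\}$. By (3.15), $s'(x)=\tilde s(x)$ and $\tilde s'(x)=s(x)$. Reflecting $\Omega'$ then increases $x$, contrary to our choice.

Otherwise, let $a\in(0,x)$ be the first point with $s(a)\ne\tilde s(a)$. Then $m(a)=\tilde m(a)>0$. One of the sets $\Omega$, $\widetilde\Omega$ contains a right neighbourhood of $a$, so $m(x)=\tilde m(x)>m(a)$. By (3.15), the values of (3.13) for $\Omega$ and $\Omega'$ differ by
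$$
\eta\,\big(s(a)-\tilde s(a)\big)\,m(a)\big(m(x)-m(a)\big)\big(\mu-m(x)\big)\ne0 .
$$
This contradicts Lemma 3.7 and completes the proof of Theorem 2.1. $\square$

## 4. Conclusions

Kac's question for the fractional Laplacian has a positive answer among bounded Lipschitz open subsets of the line, for every order $\alpha\in(0,2)$. The positions of the components are encoded in the invariants (3.12) and (3.13), which become accessible once the characteristic determinant is continued to complex frequencies.

The proof uses finiteness of the number of endpoints and positivity of the gaps. It does not cover sets with infinitely many components, intervals with a common endpoint when $\alpha>1$, or higher dimensions.

## References

[1] R. Bañuelos, T. Kulczycki, Trace estimates for stable processes. *Probab. Theory Related Fields* **142** (2008), 313–338.

[2] G. S. Bloom, A counterexample to a theorem of S. Piccard. *J. Combin. Theory Ser. A* **22** (1977), 378–379.

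[3] R. M. Blumenthal, R. K. Getoor, The asymptotic distribution of the eigenvalues for a class of Markov operators. *Pacific J. Math.* **9** (1959), 399–408.

[4] R. P. Boas, *Entire Functions*. Academic Press, New York (1954).

[5] L. Brasco, E. Lindgren, E. Parini, The fractional Cheeger problem. *Interfaces Free Bound.* **16** (2014), 419–458.

[6] P. Chigansky, M. Kleptsyna, Exact asymptotics in eigenproblems for fractional Brownian covariance operators. *Stochastic Process. Appl.* **128** (2018), 2007–2059.

[7] P. Chigansky, M. Kleptsyna, Sharp asymptotics in a fractional Sturm–Liouville problem. *Fract. Calc. Appl. Anal.* **24** (2021), 715–738.

[8] R. L. Frank, L. Geisinger, Refined semiclassical asymptotics for fractional powers of the Laplace operator. *J. Reine Angew. Math.* **712** (2016), 1–37.

[9] C. Gordon, D. Webb, S. Wolpert, Isospectral plane domains and surfaces via Riemannian orbifolds. *Invent. Math.* **110** (1992), 1–22.

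[10] T. Grzywny, H. Park, R. Song, Spectral heat content for Lévy processes. arXiv:1705.09463 (2017).

[11] M. Kac, Can one hear the shape of a drum? *Amer. Math. Monthly* **73** (1966), no. 4, part II, 1–23.

[12] T. Kulczycki, M. Kwaśnicki, J. Małecki, A. Stós, Spectral properties of the Cauchy process on half-line and interval. *Proc. London Math. Soc.* **101** (2010), 589–622.

[13] M. Kwaśnicki, Spectral analysis of subordinate Brownian motions on the half-line. *Studia Math.* **206** (2011), 211–271.

[14] M. Kwaśnicki, Eigenvalues of the fractional Laplace operator in the interval. *J. Funct. Anal.* **262** (2012), 2379–2402.

[15] J. Martinet, J.-P. Ramis, Elementary acceleration and multisummability I. *Ann. Inst. H. Poincaré Phys. Théor.* **54** (1991), 331–401.

[16] X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. *J. Math. Pures Appl.* **101** (2014), 275–302.

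[17] G. Segal, G. Wilson, Loop groups and equations of KdV type. *Publ. Math. IHÉS* **61** (1985), 5–65.

[18] S. Ukai, Asymptotic distribution of eigenvalues of the kernel in the Kirkwood–Riseman integral equation. *J. Math. Phys.* **12** (1971), 83–92.

[19] C. Zhang, Eigenvalues and eigenfunctions of the fractional Laplacian on the interval. arXiv:2608.23457 (2026).
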